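\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\adj}{adj}
\numberwithin{equation}{section}

\title{Alexander polynomials of cuspidal curves and Zariski septuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H50, 14H30, 14H20, 20F55}

\begin{document}

\begin{abstract}
We determine all pairs $(\kappa,m)$ for which there is a plane curve of degree 12 with $\kappa$ ordinary cusps, no other singularities, and Alexander polynomial $(t^2-t+1)^m$. This yields a Zariski quadruple with 36 cusps. For large degrees $d$ divisible by 720 and $\kappa\le 2d^2/7$ we show that such a curve exists if and only if $\kappa\geq md^2/(3m+3)$. In particular there are seven irreducible cuspidal curves with the same degree, the same number of cusps and pairwise different Alexander polynomials.
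\end{abstract}

\maketitle

\section*{Introduction}
This paper deals with the question of which Alexander polynomials occur for plane curves with a given degree and a given number of cusps. By a \emph{cuspidal curve} we mean a reduced complex plane curve all of whose singular points are ordinary cusps. Such a curve $C$ is irreducible. Its Alexander polynomial is $(t^2-t+1)^m$ for some $m\geq0$, which we call the \emph{exponent} of $C$, and $m=0$ unless the degree is a multiple of 6. The exponent depends only on $\pi_1(\bp^2\setminus C)$. Hence $N$ cuspidal curves with the same degree, the same number of cusps and pairwise different exponents form a Zariski $N$-tuple.

Zariski's sextics with six cusps form such a pair. Cogolludo-Agust\'{\i}n and Kloosterman \cite{CK} constructed such a triple, with degree 12, 32 cusps and exponents $0,1,2$. Our first result gives the complete picture in this degree.

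\begin{thm}\label{thmA}
A cuspidal curve of degree 12 with precisely $\kappa$ cusps and exponent $m$ exists if and only if $(\kappa,m)$ appears in the following table.
\[
\begin{array}{c|cccccc}
m&0&1&2&3&4&5\\ \hline
\kappa&0,\dots,36&24,\dots,37&32,\dots,38&36,\dots,39&39&40
\end{array}
\]
\end{thm}

Thus there is a Zariski quadruple with 36 cusps, and the Alexander polynomial detects no longer tuple in degree 12. The cases $\kappa=29,30,31$ with $m\geq2$, left open in \cite{CK}, do not occur.

In large degree a single inequality decides existence over a wide range.

\begin{thm}\label{thmB}
Let $d$ be sufficiently large, and suppose that either
\begin{enumerate}
\item $6\mid d$ and $\kappa\le d^2/4$, or
\item $720\mid d$ and $\kappa\le 2d^2/7$.
\end{enumerate}
Then a cuspidal curve of degree $d$ with precisely $\kappa$ cusps and exponent $m$ exists if and only if
\begin{equation}\label{eqMain}
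\kappa\geq \frac{m}{m+1}\cdot\frac{d^2}{3}.
\end{equation}
The inequality \eqref{eqMain} is necessary for all $d$ and $\kappa$.
\end{thm}

\begin{cor}\label{corTuple}
A Zariski $N$-tuple of cuspidal curves of degree $d$ with pairwise different Alexander polynomials has at least $(N-1)d^2/(3N)$ cusps on each curve. For $N\le 7$ and every sufficiently large $d$ divisible by $5040$, there is such an $N$-tuple with exactly this number of cusps. For $N\le4$ the same holds for $d=12$ and for every sufficiently large $d$ divisible by 6.
\end{cor}

Indeed, one of the $N$ exponents is at least $N-1$, and the theorems provide the exponents $0,\dots,N-1$.

The number of cusps is asymptotically less than $0.31\,d^2$ by \cite{Langer}, while $2/7>0.28$. We do not settle the remaining range, nor the range $\kappa>d^2/4$ in every large degree, and we do not know whether $N=8$ is possible.

To our knowledge, the triple of \cite{CK} is the longest published tuple of cuspidal curves with pairwise different Alexander polynomials, and the largest published exponent is 4, attained by a curve $C_{12,39}$ of degree 12 with 39 cusps \cite[Example 6.3]{CL}. Several other entries of the table in Theorem~\ref{thmA} were known as well. For examples in degree 12, including curves distinguished by finer invariants, see \cite{Oka,Lindner,KloLat}. For $d=6k$ and $m\geq1$, Kloosterman \cite{KloSyz} proved a lower bound for $\kappa$ of the form $6k^2+3(m-1)k+O(1)$ and expected one whose leading coefficient increases with $m$. The bound \eqref{eqMain} has this form.

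We use the following descriptions of the exponent. For a finite scheme $\Gamma\subset\bp^2$ let $\df_\Gamma(j)=h^1(\mathcal I_\Gamma(j))$ be the dimension of the cokernel of the restriction of forms of degree $j$ to $\Gamma$.

\begin{thm}[{\cite{Zariski,Libgober,CL}}]\label{thmZ}
Let $C=\{f=0\}$ be a cuspidal curve of degree $6k$ with set of cusps $\Sigma$. Then its exponent $m$ equals $\df_\Sigma(5k-3)$, and also the irregularity of a resolution of the surface $s^6=f$. The Mordell--Weil group of $y^2=x^3+f$ over $\CC(\bp^2)$ has rank $2m$.
\end{thm}

In the first section we construct curves of degrees 12, 30 and 42. Those of degrees 30 and 42 come from invariants of complex reflection groups, a source of singular curves also used by Bonnaf\'e \cite{Bonnafe}. In the second section we prove \eqref{eqMain} and calculate the exponents of these curves. In the third section we study base changes of the form $(A_1^3B_1:A_2^3B_2:A_3^3B_3)$. They interpolate between a general map and the Kummer covers along tangent lines used by Hirano \cite{Hirano} and in \cite{CL}. The number of cusps grows with the degrees of the $A_i$, whereas the exponent can change only when some $B_i$ is constant. This leads to Theorem~\ref{thmB}. In the last section we deform a curve with 39 cusps and exponent 3 to obtain Theorem~\ref{thmA}.

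\section{Construction of the curves}
We write $C_{d,\kappa}$ for certain cuspidal curves of degree $d$ with $\kappa$ cusps, and $\omega$ for a primitive cube root of unity.

\subsection{Construction of $C'_{12,39}$}\label{sub39}
Let $E$ be the Fermat cubic. Its dual curve $C_{6,9}$ is given by
\begin{equation}\label{eqSextic}
f_6=(u^3+v^3-w^3)^2-4u^3v^3,
\end{equation}
and meets $uvw=0$ precisely in its nine cusps. Choose a line $L$ meeting $E$ in three distinct points $e_1,e_2,e_3$, none of them a flex. Let $E'\neq E$ be a smooth member of the pencil spanned by $E$ and $3L$. Then $E$ and $E'$ meet only at the $e_i$, with multiplicity 3, so the $e_i$ are not flexes of $E'$ either. No flex line of $E$ is tangent to $E'$, because on such a line the equation of $E'$ is a sum of cubes of two independent linear forms.

We recall some classical facts \cite[\S3.2]{Dolgachev}. The smooth cubic $E'$ is a Hessian, hence the locus of singular members in a net of conics. This net defines a finite map $\varphi:\bp^2\to\bp^2$ of degree 4 onto the plane dual to that of $E'$. The Jacobian determinant of $\varphi$ defines a smooth cubic $R$. Sending $p\in R$ to the conic singular at $p$ is an isomorphism $\gamma:R\to E'$, and $\varphi(p)$ is the tangent line of $E'$ at $\gamma(p)$. The line bundles $\gamma^*\cO(1)$ and $\cO_R(1)$ differ by an element of order two. In particular, the three points $p_i=\gamma^{-1}(e_i)$ are not collinear.

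\begin{prop}\label{prop39}
The curve $C'_{12,39}=\varphi^{-1}(C_{6,9})$ is cuspidal. Its cusps are $p_1,p_2,p_3$ and the 36 points over the cusps of $C_{6,9}$.
\end{prop}

\begin{proof}
The branch curve of $\varphi$ is the dual of $E'$. It contains no cusp of $C_{6,9}$, which accounts for 36 cusps. Suppose that $\varphi(p)$ is a smooth point of $C_{6,9}$, with tangent line $e\in E$. Then $p$ is singular on the inverse image if and only if the conic $e$ is singular at $p$. This happens exactly for $e=e_i$ and $p=p_i$.

Since $e_i$ is not a flex, $\varphi|_R$ is an immersion at $p_i$. So $\varphi$ is a fold $(x,y)\mapsto(a,b)=(x,y^2)$ in local coordinates. Duality preserves the order of contact at points which are not flexes. Hence $C_{6,9}$ has a local equation $b=a^3\cdot\text{unit}$, and $p_i$ is a cusp.
\end{proof}

\subsection{Construction of $C_{12,40}$}
Put $(a,b,c)=(x^3-y^3,\,3x^2y,\,3xy^2)$, and let $D(x,y,W)$ be the discriminant of the cubic
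\[
F(\lambda)=W(\lambda^3+1)+a\lambda^2+b\lambda+c,\qquad\lambda\in\bp^1 .
\]

\begin{prop}
The curve $C_{12,40}=\{D(x,y,z^3)=0\}$ is cuspidal with 40 cusps.
\end{prop}

\begin{proof}
We first find the singular points of $D=0$ in $\bp(1,1,3)$. This curve avoids $(0:0:1)$, and $F$ is nowhere identically zero.

Where $F$ has a double root which is not triple, the surface $F=0$ is locally the double cover branched along $D=0$. From $\partial F/\partial W=\lambda^3+1$ and
\[
\lambda F=(\lambda x+y)^3+(\lambda W-y^3)(\lambda^3+1)
\]
we see that this surface is singular only at the three points $\lambda^3+1=\lambda x+y=\lambda W-y^3=0$. They are of type $A_2$. At these points $W\neq0$ and the root is exactly double. This gives three cusps.

Next, $F=(s\lambda+t)^3$ means $W=s^3$ and $(a,b,c)=(3s^2t,3st^2,t^3-s^3)$. This is the normalization of the nodal cubic $G=a^3-b^3+3abc=0$. As a form in $x,y$ we have $G=(x^3-y^3)^3-27x^3y^6$, which has nine simple roots. Each root gives a smooth point of the nodal cubic, hence exactly one $W$ for which $F$ is a cube. Here $W\neq0$, since $a$ and $b$ have no common root.

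At these nine points the map $(x,y,W)\mapsto F\in\CC^4$ is transverse to the surface of cubes. Indeed, $\partial F/\partial W$ has no double root and so is not tangent to this surface, while $dG$ vanishes on the tangent plane and on $\partial F/\partial W$ but not on the whole image of the differential. This gives nine more cusps.

In particular the curve is smooth along $W=0$, where
\[
D=3xy^2(x^3-y^3)^2(4y^3-x^3).
\]
So it has four simple tangencies with $W=0$ and is otherwise transverse to it. Substituting $W=z^3$ yields $3\cdot12+4$ cusps and no other singular points.
\end{proof}

\subsection{Construction of $C_{30,240},\dots,C_{30,243}$}\label{sub30}
The reflection group $G_{32}$ acts on $\CC^4$ with 40 mirrors, whose reflections have order 3. By \cite{OS} it has basic invariants $p_{12},p_{18},p_{24},p_{30}$ such that the image of the mirrors in $\CC^4/G_{32}$ is defined by the discriminant of
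\[
F(t,x)=t^5+p_{12}(x)t^3+p_{18}(x)t^2+p_{24}(x)t+p_{30}(x).
\]
Off the mirrors all roots of $F$ are simple. A point lying on exactly one mirror $\alpha=0$ maps to a smooth point of the discriminant. There $F$ has a single multiple root, near which
\begin{equation}\label{eqLocal}
F=\text{unit}\cdot\bigl((t-t_0(x))^2-\text{unit}\cdot\alpha^3\bigr).
\end{equation}
On the mirror, $t_0$ is rational and integral over the polynomial ring, so it is a form of degree 6. Fix a very general plane $\Pi\subset\bp^3$.

\begin{prop}
For $i=0,1,2,3$ there is a sextic form $\tau$ on $\Pi$ such that $C_{30,240+i}=\{F(\tau(x),x)=0\}$ is cuspidal with $240+i$ cusps.
\end{prop}

\begin{proof}
Choose coordinates on $\Pi$ such that the coordinate points lie on no mirror. At $i$ of these points choose a local root $\theta(x)$ of $F$, and prescribe the 2-jet of $\tau$ so that the 2-jet of $\tau-\theta$ is a quadratic form of rank one. This fixes the coefficients of the monomials in which one of the $i$ corresponding variables has exponent at least 4. The remaining monomials have no common zero besides the $i$ points, and they produce arbitrary cubic terms at each of them.

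For general coefficients the $i$ points are therefore cusps, and by Bertini's theorem the graph of $\tau$ is elsewhere transverse to the strata of $\{F=0\}$. So the curve avoids the intersections of mirrors, and by \eqref{eqLocal} its other singular points are six cusps $\tau=t_0$ on each of the 40 mirrors.
\end{proof}

\subsection{Construction of $C_{42,504}$}
The reflection group $G=G_{34}$ acts on $\CC^6$. Its reflections have order 2, and its 126 mirrors are defined by the linear forms
\[
\sqrt{-3}\,(x_i-\omega^ax_j),\qquad x_1+\omega^{a_2}x_2+\dots+\omega^{a_6}x_6\quad\Bigl(\sum a_i\equiv0\bmod 3\Bigr),
\]
which $G$ permutes transitively up to sixth roots of unity \cite{CS}. We use the following known facts; see \cite[Appendices B and C]{OT}, \cite{Springer} and \cite[Chapter~5]{Hunt}.
\begin{itemize}
\item The basic invariants have degrees $6,12,18,24,30,42$. The basic invariant vector fields have coefficients of degrees $1,13,19,25,31,37$. A semi-invariant of degree less than 126 is invariant. The number 42 is regular, so the first five basic invariants have a common zero lying on no mirror.
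\item The stabilizer of a root acts on its mirror $H$ as $G_{33}$. The non-constant semi-invariant of $G_{33}$ of lowest degree is the Burkhardt quartic, which is irreducible with isolated singular points. The other mirrors cut out on $H$ two orbits of hyperplanes, of sizes 40 and 45.
\item The subspace $Y=\{x_4=x_5=x_6=0\}$, of type $G(3,3,3)$, lies on 9 mirrors and has 560 translates. So each mirror contains $560\cdot9/126=40$ of them.
\end{itemize}

For $6\mid j$ let $P_j$ be the sum of the $j$-th powers of the 126 forms. Put $v=P_{12}$ and
\[
u=-P_6/324=\sum x_i^6-10\sum_{i<j}x_i^3x_j^3-180\,x_1\cdots x_6 .
\]
The invariant $Q=\det\Hess u$ has degree 24. It is not zero, since at $(1,1,1,1,0,0)$ the Hessian matrix has the eigenvalues $-420,-60,-60,-60,\pm180$.

The nonzero restrictions of the 126 forms to $Y$ are the 9 forms $\sqrt{-3}(x_i-\omega^ax_j)$ and, nine times each, the 12 forms $\sqrt{-3}\,x_i$ and $x_1+\omega^ax_2+\omega^bx_3$. These are the two orbits of root forms of the group $G_{26}$, whose degrees are $6,12,18$. The last 12 belong to reflections of order 3. In particular the $P_j|_Y$ are $G_{26}$-invariant.

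\begin{lem}\label{lemRestr}
No nonzero $G$-invariant of degree less than 24 vanishes on $Y$. Every $G_{26}$-invariant of degree 18 is the restriction of a $G$-invariant.
\end{lem}

\begin{proof}
For both groups the invariants of degree 18 form a space of dimension 3. So it suffices to show that $P_6^3,P_6P_{12},P_{18}$ are independent on $Y$. With $b=64^r$ and $c=(-27)^r$, the values of $P_{6r}$ at the points $(1,0,0)$, $(1,-1,0)$, $(1,1,0)$ of $Y$ are
\[
15c+81,\qquad c(b+80),\qquad 2c^2+24c+27b+54 .
\]
To three decimals, the pairs $(P_{12}/P_6^2,P_{18}/P_6^3)$ are $(0.105,0.009)$, $(0.201,0.088)$ and $(0.177,0.045)$. They are not collinear.
\end{proof}

Let $H=\{y=0\}$ be a mirror, in coordinates in which its reflection is $y\mapsto-y$. Write $u=u|_H+y^2q+\cdots$, where $q$ is a quartic form on $H$. Along $H$, the $y$-row of the $6\times7$ matrix $M=(\Hess u\mid\nabla v)$ has $2q$ on the diagonal and zeros elsewhere. Since $Q$ cannot vanish on 126 hyperplanes, $q\neq0$. Hence $q$ is the Burkhardt quartic. Let $Z$ be the union of the 126 varieties $\{y=q=0\}$. It has codimension 2 and degree 504.

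The group $G$ contains $\operatorname{diag}(1,1,1,\omega,\omega,\omega)$. Hence every monomial of an invariant has degree divisible by 3 in $x_4,x_5,x_6$. It follows that $q$ vanishes on $Y$ if $Y\subset H$. So $q$ vanishes on all 40 translates of $Y$ in $H$.

\begin{lem}\label{lemMinors}
The maximal minors of $M$ generate the ideal $I_Z$ of $Z$ in $S=\CC[x_1,\dots,x_6]$, and there is a resolution
\[
0\to S(-35)^6\to S(-24)\oplus S(-31)^6\to I_Z\to0 .
\]
\end{lem}

\begin{proof}
The minors are $Q$ and the entries of $\adj(\Hess u)\nabla v$, and they vanish on $Z$. Their greatest common divisor is an invariant dividing $Q$. As $Q$ vanishes on $Y$, Lemma~\ref{lemRestr} shows that this divisor is 1 or $Q$. In the second case $(\Hess u)^{-1}\nabla v$ is an invariant polynomial vector field of degree 7, hence a constant multiple of $u$ times the Euler field. Then $v$ is a multiple of $u^2$, contrary to the proof of Lemma~\ref{lemRestr}.

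So the minors define a scheme of codimension 2. By the Hilbert--Burch theorem it is Cohen--Macaulay with the stated resolution. Its degree is $(6\cdot35^2-24^2-6\cdot31^2)/2=504$, so it equals $Z$.
\end{proof}

For an invariant $w$ of degree 18 consider the invariant of degree 42
\[
f=\det\begin{pmatrix}\Hess u&\nabla v\\ \nabla v^{T}&w\end{pmatrix}=wQ-\nabla v^T\adj(\Hess u)\nabla v .
\]

\begin{lem}\label{lemCube}
One can choose $w$ so that $q^3$ divides $f|_H$ for every mirror $H$.
\end{lem}

\begin{proof}
Let $K$ be the $4\times4$ principal submatrix belonging to $x_1,x_2,x_3$ and the border. On $Y$ we have $\det K=wh-h'$, where $h=\det\Hess(u|_Y)$ and $h'$ does not depend on $w$. Here $h\neq0$ by Hesse's theorem, since the $G_{26}$-invariant $u|_Y$ is not a cone. Both $h$ and $h'$ vanish on the 12 mirrors of order 3 of $G_{26}$, because there the row of $K$ for the normal direction is zero. So $h$, which has degree 12, is the product of their equations, and $h'/h$ is a $G_{26}$-invariant of degree 18. By Lemma~\ref{lemRestr} we can choose $w$ so that $\det K$ vanishes on $Y$. It then vanishes to order at least 3 along $Y$.

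The entries of the complementary $3\times3$ block vanish on $Y$, and the entries of the off-diagonal blocks vanish to order at least 2. Expanding the determinant, we find that $f$ vanishes to order at least 6 along $Y$, hence along all its translates.

If a form of degree $e$ on $H$ vanishes to order at least $\mu$ along the 40 translates in $H$, and $4e<40\mu$, then $q$ divides it by B\'ezout's theorem. The quotient vanishes to order at least $\mu-1$ along them. Apply this with $(e,\mu)=(42,6),(38,5),(34,4)$.
\end{proof}

\begin{prop}
For this $w$, a general plane section $C_{42,504}$ of $\{f=0\}\subset\bp^5$ is cuspidal, and its cusps are the 504 points on $Z$.
\end{prop}

\begin{proof}
Where $Q=0$, the symmetric matrix $\adj(\Hess u)$ has rank at most one. So $f=Q=0$ implies $\adj(\Hess u)\nabla v=0$, and $\{f=Q=0\}\subset Z$ by Lemma~\ref{lemMinors}. Hence $f\neq0$ at a common zero of the first five basic invariants which lies on no mirror. Therefore $f$ can be taken as the sixth basic invariant.

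It follows that $df\neq0$ off the mirrors. Near a point on exactly one mirror $H$, the function $f$ has nonzero differential with respect to $y^2$ and the coordinates of $H$. If such a point is singular on $\{f=0\}$, then locally $f=\text{unit}\cdot y^2+f|_H$.

Write $f|_H=q^3r$. We have $r\ne0$ since $42<126$, so the plane section is reduced. As $\deg r=30<40$, the form $f$ does not vanish on the intersection of two mirrors. Thus the singular points of the section are the multiple zeros of $q^3r$ on the 126 lines, and a zero of order $\mu$ is a point of type $A_{\mu-1}$.

If $q$ divides $r$, the 504 points on $Z$ have $\delta$-invariant at least 2. If $r$ has a multiple factor other than $q$, the product of the conjugates of this factor under $G_{33}$ has degree at least 4, and there are at least 504 further singular points. Both cases are impossible, because the total $\delta$-invariant of a reduced curve of degree 42 is at most $\binom{42}{2}=861$.
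\end{proof}

\section{Calculation of the Alexander polynomials}
We begin with two general restrictions. The averaging step below is the one familiar from the Welch bounds \cite{Welch} and the theory of projective designs.

\begin{prop}\label{propBound}
A cuspidal curve $C$ of degree $d=6k$ with $\kappa$ cusps and exponent $m$ satisfies
\[
\frac{12mk^2}{m+1}\ \le\ \kappa\ \le\ \frac{(d-1)(d-2)+1+2m}{3}.
\]
\end{prop}

\begin{proof}
Over a cusp $p$ the surface $s^6=f$ has the local equation $s^6=x^3+y^2$. The blow-up with weights $(2,3,1)$ for $(x,y,s)$ resolves this point. The exceptional curve $E_p$ is elliptic, $E_p^2=-1$, and $s$ vanishes to order one along it. The covering group $\mu_6$ acts on $H^0(\Omega^1_{E_p})$ by a faithful character $\chi$ which does not depend on $p$.

Let $X$ be the resulting smooth surface and $H$ the pullback of a line, so $H^2=6$. The strict transform $B$ of $\{s=0\}$ has class $kH-\sum E_p$ and is fixed pointwise by $\mu_6$. The quotient $X/\mu_6$ is a weighted blow-up of $\bp^2$ at the cusps. Hence $H^2(X,\CC)^{\mu_6}$ is spanned by $H$ and the $E_p$.

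The space $V=H^0(\Omega_X^1)$ has dimension $m$. For an eigenvector $\eta\in V$ of $\mu_6$, the class $\theta$ of $i\eta\wedge\bar\eta$ is invariant and nonzero. Write
\[
\theta=aH-\sum_p b_pE_p,\qquad b_p=\int_{E_p}i\eta\wedge\bar\eta=|\lambda_p(\eta)|^2,
\]
where $\lambda_p$ is a linear form on $V$. From $\eta\wedge\eta=0$ we get $\theta^2=0$, that is, $6a^2=\sum b_p^2$. So some $b_p$ is nonzero, and $\eta$ has character $\chi$. Thus $V$ is a single eigenspace, the above applies to every nonzero $\eta\in V$, and $\|\eta\|^2=\sum|\lambda_p(\eta)|^2$ is a Hermitian norm.

Since $\chi\ne1$, the form $\eta$ restricts to zero on $B$. Hence $0=\theta\cdot B=6ka-\sum b_p$. Eliminating $a$ gives
\[
\|\eta\|^4=6k^2\sum_p|\lambda_p(\eta)|^4 .
\]
Assume $m>0$. The mean value of $|\lambda_p|^4$ on the unit sphere of $V$ is $2\|\lambda_p\|^4/(m(m+1))$. So $\sum\|\lambda_p\|^4=m(m+1)/(12k^2)$, whereas $\sum\|\lambda_p\|^2=m$. The Cauchy--Schwarz inequality gives $m^2\le\kappa\, m(m+1)/(12k^2)$, which is the lower bound.

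For the upper bound we compute the $\chi$-part of the Euler characteristic of $X$. The free orbits contribute $e(\bp^2\setminus C)=(d-1)(d-2)+1-2\kappa$, and $B\cup\bigcup E_p$ contributes $-\kappa$. The sum equals $\dim H^2(X,\CC)_\chi-2m$, so it is at least $-2m$.
\end{proof}

\subsection{The curves of degree 12}
Let $\varphi$ be the map of Subsection~\ref{sub39}. Through $\varphi^*$, the ring $\CC[x,y,z]$ is a free $\CC[u,v,w]$-module with a basis in degrees $0,1,1,1,2,2,2,3$. Hence for a finite scheme $\Theta$
\begin{equation}\label{eqPull}
\begin{split}
\df_{\varphi^{-1}\Theta}(7)&=\df_\Theta(2)+3\df_\Theta(3),\\
\df_{\varphi^{-1}\Theta}(12)&=\df_\Theta(6)+3\df_\Theta(5).
\end{split}
\end{equation}

\begin{prop}\label{propExp12}
No curve of degree 7 contains all cusps of $C'_{12,39}$, and $C'_{12,39}$ has exponent 3. The curve $C_{12,40}$ has exponent 5.
\end{prop}

\begin{proof}
The cusps of $C_{6,9}$ lie on no conic. They lie on a unique cubic, since the curve has genus one. So the forms of degree 7 vanishing at their 36 preimages are the products of $\varphi^*(uvw)$ with linear forms. The points $p_i$ are not collinear, and $\varphi^*(uvw)$ vanishes at none of them. This proves the first claim, and the exponent is $39-36=3$. For $\kappa=40$, Proposition~\ref{propBound} gives $9/2\le m\le5$.
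\end{proof}

\subsection{The curves of degrees 30 and 42}

\begin{prop}
The curves $C_{30,240},\dots,C_{30,243}$ have exponent 4. The curve $C_{42,504}$ has exponent 6.
\end{prop}

\begin{proof}
We use the notation of Subsection~\ref{sub30}. For $x\in\CC^4$ off the mirrors, $Y^2=X^3+F(t,x)$ is a rational elliptic surface over the $t$-line with six fibers of type II. Its Mordell--Weil lattice is $E_8$ \cite{Shioda}. By \eqref{eqLocal} the surface acquires one $A_2$-point at a general point of a mirror, and the monodromy around the mirror is the cube of the Milnor monodromy of this point. The latter has order 3. Since $\CC^4$ is simply connected, the family has trivial monodromy. So all sections are defined over $\CC(x,t)$.

These countably many sections remain distinct on the graph of a very general $\tau$ over the very general plane $\Pi$. By Theorem~\ref{thmZ}, the 240 cusps on the mirrors then have defect at least 4 in degree 22. By semicontinuity this also holds for the special $\tau$ giving $C_{30,240+i}$. So $m\geq4$, and $m\geq5$ would require 250 cusps by Proposition~\ref{propBound}.

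The resolution in Lemma~\ref{lemMinors} restricts to a resolution of the ideal of the cusps of $C_{42,504}$. It gives $\df_\Sigma(32)=6\,h^2(\cO_{\bp^2}(-3))=6$.
\end{proof}

\section{Base change}
Let $S=\CC[u_1,u_2,u_3]$ have weights $(w_1,w_2,w_3)=(1,1,w)$, where $w=1$ or $w=4$. For a finite set $\Gamma\subset\bp(1,1,w)\setminus\{(0:0:1)\}$ put $\df_\Gamma(j)=\#\Gamma-\dim(S/I_\Gamma)_j$.

A \emph{seed} is a reduced curve $C=\{f=0\}\subset\bp(1,1,w)$ of degree $e$ such that:
\begin{enumerate}
\item $C$ avoids the coordinate points, and its singular set $\Sigma$ consists of ordinary cusps;
\item each curve $u_i=0$ meets $C$ only at smooth points, with multiplicity at most two;
\item a nonzero form $g$ of degree less than $5e/6-(w+2)/3$ vanishes on $\Sigma$.
\end{enumerate}
Let $T_i$ be the set of points where $u_i=0$ is tangent to $C$, and let $t_i=\#T_i$. For $I\subset\{1,2,3\}$ put
\[
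\Sigma_I=\Sigma\cup\bigcup_{i\in I}T_i,\qquad j_I=\frac{5e}6-(w+2)+\frac23\sum_{i\in I}w_i .
\]
Let $m_I=\df_{\Sigma_I}(j_I)$ if $j_I$ is an integer, and $m_I=0$ otherwise. If $w=1$, then $m_\emptyset$ is the exponent of $C$.

\subsection{The exponent after base change}

\begin{lem}\label{lemNadel}
We have $\df_{\Sigma_I}(j)=0$ for all integers $j>j_I$.
\end{lem}

\begin{proof}
Let $w=1$ and $D=\frac56C+\frac23\sum_{i\in I}\{u_i=0\}$. The multiplier ideal of $D$ at a cusp is the maximal ideal. The same holds at a point of $T_i$ with $i\in I$, since the two exceptional curves of the log resolution have multiplicities $3/2,3$ and discrepancies $1,2$. Elsewhere $D$ has normal crossings. So the multiplier ideal is $\mathcal I_{\Sigma_I}$. Nadel's vanishing theorem \cite[Theorem 9.4.8]{Laz} gives $H^1(\mathcal I_{\Sigma_I}(j))=0$ for $j+3>\deg D$.

For $w=4$, substitute for $u_3$ a general quartic form in $u_1,u_2,z$. By Bertini's theorem the pullback of $D$ to $\bp^2$ has the same local description. So the preimage of $\Sigma_I$ has defect zero in degree $j+3$ for $j>j_I$. Since $\CC[u_1,u_2,z]=\bigoplus_{a=0}^3Sz^a$, this defect is at least $\df_{\Sigma_I}(j)$.
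\end{proof}

\begin{prop}\label{propBase}
Fix a seed and a constant $c>0$. Let $n,a_1,a_2,a_3,r$ be integers with $n>0$, $6\mid en$, $0\le 3a_i\le nw_i$ and $0\le r\le cn$. Suppose that $r=0$ or that $n$ is sufficiently large. Put $J=\{i\mid 3a_i=nw_i\}$. Then there are forms $A_i,B_i\in\CC[x,y,z]$ of degrees $a_i$ and $nw_i-3a_i$ such that
\[
f(A_1^3B_1,A_2^3B_2,A_3^3B_3)=0
\]
is a cuspidal curve of degree $en$ with
\[
\kappa=w\Bigl(n^2\,\#\Sigma+n\sum_i\frac{t_ia_i}{w_i}\Bigr)+r,\qquad m=\sum_{I\subset J}m_I .
\]
For $r=0$ one can take general forms.
\end{prop}

\begin{proof}
\emph{The singular points.} First regard the $A_i,B_i$ as coordinates on $\CC^6$, and put $u_i=A_i^3B_i$. The torus $(\CC^*)^3$ acts by $(A_i,B_i)\mapsto(s_iA_i,s_i^{-3}B_i)$ and preserves $u$. A point of the hypersurface $f(u)=0$ with $u\neq0$ is singular if and only if, for each $i$, either $\partial f/\partial u_i=0$ or $A_i=0$. This means that $u\in\Sigma$, or that $A_i=0$ and $u\in T_i$ for some $i$. In the first case the map to $u$ is a submersion. In the second case the local equation is $A_i^3B_i=\sigma^2$, where $\sigma$ is a function of the other two $u_j$ which cuts out $T_i$. So the singularities are transversal cusps, except on the subset of codimension 3 where $u=0$, or where $A_i=B_i=0$ and $u\in T_i$.

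We now choose the forms. For each $i$ one of $A_i,B_i$ has degree at least $n/4$. Call it $P_i$, and call the other one $P_i'$. Let $\Gamma$ consist of $r$ points of a $\rho\times\rho$ grid in $\CC^2\subset\bp^2$, where $\rho=\lceil\sqrt r\,\rceil$. Fix general forms $P_i'$. They do not vanish at any point of $\Gamma$, and those which vanish at a given point have independent differentials there.

For every $p\in\bp^2$ some form of degree $2\rho$ vanishes on $\Gamma\setminus\{p\}$ and not at $p$. Using fourth powers of such forms we see that, for $n/4\geq8\rho+3$, we can prescribe the 3-jets of the $P_i$ on $\Gamma$ and still vary their values freely at any other point. Choose a germ $\psi:(\CC^2,0)\to\CC^3$ such that $\psi(0)$ is a smooth point of $\{f=0\}$ with $u_1u_2u_3g\neq0$, and such that $f\circ\psi$ defines a cusp. Prescribe the jets of the $P_i$ so that $\varphi=(A_i^3B_i)_i$ has the 3-jet of $\psi$ at each point of $\Gamma$. Then these points are cusps of $f\circ\varphi=0$. For $r=0$ nothing is prescribed and no bound on $n$ is needed.

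Consider the evaluation map $(P,p)\mapsto(A_i(p),B_i(p))_i\in\CC^6$, where $p\in\CC^3\setminus\{0\}$ does not lie over $\Gamma$. The image of its differential contains the directions of the coordinates $P_i$. Modulo these, the torus orbit supplies the direction of $P_i'$ if $P_i'(p)\neq0$, and varying $p$ supplies the remaining directions. Hence this map is transverse to every smooth locally closed torus-invariant subvariety. By generic smoothness, for general $P$ the map $p\mapsto(A_i(p),B_i(p))_i$ is transverse to all strata of the hypersurface. The preimage of the subset of codimension 3 is then finite and stable under scaling, so it is empty.

Thus $\varphi$ is a finite morphism and the curve is cuspidal. Its set of cusps is the disjoint union of $\Gamma$ and the reduced scheme
\[
\Sigma'=\varphi^{-1}(\Sigma)\cup\bigcup_i\bigl(\{A_i=0\}\cap\varphi^{-1}(T_i)\bigr).
\]
B\'ezout's theorem gives the formula for $\kappa$.

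\emph{The exponent.} View $S'=\CC[x,y,z]$ as an $S$-module through $\varphi$. For $I\subset\{1,2,3\}$ put $F_i=A_i$ if $i\in I$, and $F_i=A_i^2B_i$ otherwise. Lift a homogeneous basis of $S'/(F_1,F_2,F_3)$ to $S'$, multiply it by $\prod_{i\notin I}A_i$, and call the result $\cB_I$. The exact sequences
\[
0\to S'/(\dots,A_i^2B_i,\dots)\xrightarrow{\ A_i\ }S'/(\dots,A_i^3B_i,\dots)\to S'/(\dots,A_i,\dots)\to0
\]
show that $\bigcup_I\cB_I$ is a basis of the free $S$-module $S'$, and that $\bigcup_{I\ni i}\cB_I$ is a basis of the free $S/(u_i)$-module $S'/(A_i)$. The elements of $\cB_I$ with $i\notin I$ are divisible by $A_i$. So the ideal of $\Sigma'$ is $\bigoplus_I\bigoplus_{b\in\cB_I}I_{\Sigma_I}\,b$. With $s=5en/6-3$ we obtain
\[
\df_{\Sigma'}(s)=\sum_I\ \sum_{\substack{b\in\cB_I\\ n\mid s-\deg b}}\df_{\Sigma_I}\Bigl(\frac{s-\deg b}{n}\Bigr).
\]
The ring $S'/(F_1,F_2,F_3)$ is zero if $a_i=0$ for some $i\in I$, and is an Artinian complete intersection otherwise. In the latter case the largest degree in $\cB_I$ is $\sum_{i\in I}a_i+n\sum_{i\notin I}w_i-3$, and it occurs exactly once. Hence $(s-\deg b)/n\geq j_I$, with equality if and only if $I\subset J$ and $b$ has the largest degree. Lemma~\ref{lemNadel} now gives $\df_{\Sigma'}(s)=\sum_{I\subset J}m_I$.

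Finally, $A_1A_2A_3\cdot(g\circ\varphi)$ vanishes on $\Sigma'$ and at no point of $\Gamma$. By (3) its degree is at most $5en/6-n/6$, which is at most $s-2\rho$ for large $n$. Its multiples of degree $s$ therefore take arbitrary values on $\Gamma$. So adding $\Gamma$ to $\Sigma'$ does not change the defect.
\end{proof}

We call $\kappa/k^2$ the \emph{density} of a cuspidal curve of degree $6k$ with $\kappa$ cusps.

\begin{cor}\label{corRange}
Fix a seed and $J\subset\{1,2,3\}$. Let $6k=en$ be sufficiently large, with $3\mid n$ if $J\ne\emptyset$. For every integer $\kappa$ with
\[
\frac{36w}{e^2}\Bigl(\#\Sigma+\frac13\sum_{i\in J}t_i\Bigr)\le\frac{\kappa}{k^2}\le\frac{36w}{e^2}\Bigl(\#\Sigma+\frac{t_1+t_2+t_3}3\Bigr)
\]
there is a cuspidal curve of degree $6k$ with $\kappa$ cusps and exponent $\sum_{I\subset J}m_I$.
\end{cor}

\begin{proof}
Take $3a_i=nw_i$ for $i\in J$, and let the other $a_i$ run through $0\le 3a_i<nw_i$. Every $\kappa$ in the interval exceeds one of the resulting numbers of cusps by some $r$ with $0\le r\le w(t_1+t_2+t_3)n$.
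\end{proof}

\subsection{Construction of the seeds}
(a) A smooth conic with three tangent lines is a seed, with $g=1$. It has $m_I=1$ if $\#I=2$, and $m_I=0$ otherwise.

(b) Let $C_{6,8}$ be a sextic with eight cusps, obtained from $C_{6,9}$ by smoothing one cusp. The cusps of these two sextics lie on no conic, so their exponents are 2 and 3. Each of the curves $C_{6,8}$, $C_{6,9}$, $C_{12,40}$, $C_{30,240+i}$, $C_{42,504}$ is a seed if we take three general tangent lines as coordinate lines. Writing $e=6k_0$, condition (3) holds because $\#\Sigma<\binom{5k_0}2=\dim S_{5k_0-2}$.

For these seeds $m_I=0$ if $I\neq\emptyset$. Indeed, only $I=\{1,2,3\}$ has to be checked, and then $j_I=5k_0-1$. We have $\df_\Sigma(5k_0-1)=0$ by Lemma~\ref{lemNadel}, and the multiples of $g$ of degree $5k_0-1$ take arbitrary values at the three general points of tangency.

The case $n=3$, $a_i=1$, $r=0$ of Proposition~\ref{propBase} is the Kummer cover $(x^3:y^3:z^3)$. It turns $C_{6,9}$ into a curve $C_{18,90}$ of exponent 3, and $C_{12,40}$ into a curve $C_{36,369}$ of exponent 5.

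(c) The tricuspidal quartic $C_{4,3}$ with two general tangents and its bitangent is a seed, with $g$ a conic. Here $j_I$ is an integer only for $I=\{i\}$, and $m_{\{i\}}=\df_{\Sigma\cup T_i}(1)=t_i$. The Kummer cover is the curve $C_{12,39}$ of exponent 4 from \cite{CL}.

(d) Each of the three Kummer covers in (b) and (c) starts from a curve of class at least 3, and $u_1=u_2=0$ is a general point of the plane. A third tangent line passes through this point. It is a general tangent, so it is simply tangent at one point, is transverse elsewhere, and meets the curve only where $u_1u_2u_3\ne0$. Its preimage consists of three concurrent lines, each with three simple tangencies. Two of them and a general tangent line make $C_{18,90}$, $C_{36,369}$ and $C_{12,39}$ into seeds with $(t_1,t_2,t_3)=(3,3,1)$. Condition (3) holds by the count in (b).

(e) Choose coordinates $U,V,W$ such that $W=0$ is the bitangent of $C_{4,3}$, and $U=0$, $V=0$, $U=V$ are its three tangents through a general point. Substitute
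\[
U=u_1(u_1+2u_2)^3,\qquad V=u_2(2u_1+u_2)^3,\qquad W=u_3 .
\]
A classical identity gives $U-V=(u_1+u_2)(u_1-u_2)^3$. So $(U:V)$ is a map $\bp^1\to\bp^1$ of degree 4 with three triple points and, by the Hurwitz formula, no other ramification. The inverse image $C^\sharp\subset\bp(1,1,4)$ of $C_{4,3}$ has degree 16. It has 12 cusps over the cusps of $C_{4,3}$, one cusp over each of the points where the three tangents touch $C_{4,3}$, and no other singular point. It is a seed with $(t_1,t_2,t_3)=(1,1,8)$, where (3) holds because $\dim S_9=18>15$.

\begin{lem}
For $C^\sharp$ we have $m_{\{1\}}=m_{\{2\}}=1$, $m_{\{3\}}=2$, and all other $m_I$ vanish.
\end{lem}

\begin{proof}
The only integers among the $j_I$ are $j_{\{1\}}=j_{\{2\}}=8$ and $j_{\{3\}}=10$. The corresponding sets $\Sigma_I$ have 16, 16 and 23 points, while $\dim S_8=15$ and $\dim S_{10}=21$. It suffices to show that no nonzero form of degree $j_I$ vanishes on $\Sigma_I$.

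The ideal of the first 12 cusps is generated by the pullbacks of a basis $q_1,q_2,q_3$ of the conics through the cusps of $C_{4,3}$. By B\'ezout's theorem such a conic contains at most two smooth points of $C_{4,3}$. This settles degree 8.

In degree 10 we have a form $\sum b_iq_i$ with binary quadratic forms $b_i(u_1,u_2)$. Let $p_1,p_2$ be the points of $C_{4,3}$ on the bitangent. We may assume that $q_i(p_j)\neq0$ exactly for $i=j$. Then $b_1$ and $b_2$ each have four distinct zeros, so they vanish. The conic $q_3$ contains no smooth point of $C_{4,3}$ besides $p_1,p_2$. So the last three cusps give three distinct zeros of $b_3$, and $b_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The inequality \eqref{eqMain} is necessary by Proposition~\ref{propBound}. It says that the density is at least $12m/(m+1)$. For $m=0,\dots,6$ these thresholds are
\[
0,\quad6,\quad8,\quad9,\quad48/5,\quad10,\quad72/7 .
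\]
The hypotheses (1) and (2) say that the density is at most 9 and at most $72/7$, respectively. Corollary~\ref{corRange} gives the following intervals.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c|c|l}
m&\text{seed}&(t_1,t_2,t_3)&J&\text{densities}\\ \hline
0&\text{conic}&(1,1,1)&\emptyset&[0,\ 9]\\
 &C^\sharp&(1,1,8)&\emptyset&[135/16,\ 165/16]\\ \hline
1&\text{conic}&(1,1,1)&\{1,2\}&[6,\ 9]\\
 &C^\sharp&(1,1,8)&\{1\}&[138/16,\ 165/16]\\ \hline
2&C_{6,8}&(1,1,1)&\emptyset&[8,\ 9]\\
 &C^\sharp&(1,1,8)&\{1,2\}&[141/16,\ 165/16]\\ \hline
3&C_{6,9}&(1,1,1)&\emptyset&[9,\ 10]\\
 &C_{18,90}&(3,3,1)&\emptyset&[10,\ 277/27]\\
 &C^\sharp&(1,1,8)&\{1,3\}&[162/16,\ 165/16]\\ \hline
4&C_{30,240+i},\ 0\le i\le3&(1,1,1)&\emptyset&[(240+i)/25,\ (241+i)/25]\\
 &C_{12,39}&(3,3,1)&\emptyset&[39/4,\ 31/3]\\ \hline
5&C_{12,40}&(1,1,1)&\emptyset&[10,\ 41/4]\\
 &C_{36,369}&(3,3,1)&\emptyset&[41/4,\ 557/54]
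\end{array}
\]
The rows for the conic and the sextics apply to all large $d$ divisible by 6, which proves case (1). All rows apply to large $d$ divisible by 720, and for each $m\le5$ the intervals cover $[12m/(m+1),72/7]$.

In case (2) only $m=6$ and $\kappa=2d^2/7$ remains. Then $42\mid d$, and we apply Proposition~\ref{propBase} to $C_{42,504}$ with $a_i=r=0$.
\end{proof}

\section{Deformations}
We return to the curve $C'=C'_{12,39}$ and the notation of Subsection~\ref{sub39}. The Tjurina scheme of a curve is defined by the partial derivatives of its equation. At a cusp $y^2=x^3$ its ideal is $(y,x^2)$.

\begin{prop}\label{propVersal}
The Tjurina scheme of $C'$ imposes independent conditions on forms of degree 12. Hence the 39 cusps can be deformed independently.
\end{prop}

\begin{proof}
Let $\Theta$ be the Tjurina scheme of $C_{6,9}$, which has length 18. A quintic containing $\Theta$ meets $C_{6,9}$ with multiplicity at least 3 at each cusp. So these quintics embed in the sections of a line bundle of degree $30-27=3$ on $E$. Since quintic forms have dimension 21, we get $\df_\Theta(5)=0$, and hence $\df_\Theta(6)=0$. By \eqref{eqPull}, $\varphi^{-1}\Theta$ imposes independent conditions in degree 12.

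By the local description in the proof of Proposition~\ref{prop39}, the rest of the Tjurina scheme of $C'$ is the divisor $D=2(p_1+p_2+p_3)$ on $R$. The forms
\[
q_1\,\varphi^*(\partial_uf_6)+q_2\,\varphi^*(\partial_vf_6)+q_3\,\varphi^*(\partial_wf_6),\qquad\deg q_j=2,
\]
have degree 12 and vanish on $\varphi^{-1}\Theta$. It suffices to show that they take arbitrary values on $D$.

At $\varphi(p_i)$ the curve $C_{6,9}$ and the branch curve meet with multiplicity 3. So along the branch curve their gradients are proportional up to terms of order 2. By biduality, the gradient of the branch curve composed with $\varphi|_R$ is the map $\gamma$. Therefore, on $D$, the three pulled back derivatives agree with a basis of $H^0(R,\gamma^*\cO(1))$ up to a common unit.

On the elliptic curve $R$ the multiplication map
\[
H^0(\cO_R(2))\otimes H^0(\gamma^*\cO(1))\to H^0(\cO_R(2)\otimes\gamma^*\cO(1))
\]
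is surjective, since the two degrees are at least 3 \cite[Theorem 6]{Mumford}. The line bundle on the right has degree $9>\deg D$, so its sections take arbitrary values on $D$.
\end{proof}

\begin{prop}\label{propDeform}
For $0\le m\le3$ and $48m/(m+1)\le\kappa\le36+m$, the curve $C'$ deforms to a cuspidal curve with $\kappa$ cusps and exponent $m$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of cusps of $C'$ and let $\Lambda\subset\Sigma$. By Proposition~\ref{propVersal}, the curves near $C'$ which retain the cusps in $\Lambda$ form a smooth germ. Those without further singular points form a connected dense open subset of it. This is an equisingular family, so its members have a common exponent $m(\Lambda)$. Semicontinuity of the defect gives
\begin{equation}\label{eqSemi}
m(\Lambda')\le m(\Lambda)\le\df_\Lambda(7)\qquad\text{for }\Lambda'\subset\Lambda .
\end{equation}

We choose sets $\Theta_m$ of cusps of $C_{6,9}$. Let $\Theta_0$ be empty, let $\Theta_1$ consist of the six cusps on $uv=0$, let $\Theta_2$ consist of eight cusps, and let $\Theta_3$ consist of all nine. Then $\df_{\Theta_m}(2)=m$ and $\df_{\Theta_m}(3)=0$. By \eqref{eqPull}, the set $\Lambda_m=\varphi^{-1}(\Theta_m)$ has defect $m$ in degree 7. It has $48m/(m+1)$ elements.

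The sextic $C_{6,9}$ deforms to a sextic of exponent $m$ which retains exactly the cusps in $\Theta_m$. For $m=1$ one perturbs the cubic $u^3+v^3-w^3$ and the conic $uv$ in \eqref{eqSextic}. For the other $m$, any smoothing of the remaining cusps will do. Pull this sextic back by a general quadratic map close to $\varphi$. Proposition~\ref{propBase}, with $n=2$ and $a_i=r=0$, shows that $m(\Lambda_m)=m$.

By Proposition~\ref{propExp12}, the points of $\Sigma$ impose 36 conditions on forms of degree 7. So we can add points of $\Sigma$ to $\Lambda_m$ one at a time, each imposing a new condition, until the set has $36+m$ elements. All the resulting sets $\Lambda$ have defect $m$, and \eqref{eqSemi} gives $m(\Lambda)=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The columns $m\le3$ are realized by Proposition~\ref{propDeform}, and the last two by $C_{12,39}$ and $C_{12,40}$.

Conversely, the class $132-3\kappa$ of a cuspidal curve of degree 12 is positive, so $\kappa\le43$. Theorem~\ref{thmZ} and Proposition~\ref{propBound} give
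\[
\max\Bigl(\kappa-36,\ \frac{3\kappa-111}2\Bigr)\le m\le\frac{\kappa}{48-\kappa}.
\]
There is no solution with $41\le\kappa\le43$, and the solutions in non-negative integers with $\kappa\le40$ are those of the table.
\end{proof}

\end{document}
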